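\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{Remark}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Intrinsic regular graphs in Heisenberg groups]{An elementary proof of the characterization of intrinsic regular graphs of low codimension in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Corni's characterization of the $\HH$-regular graphs of codimension $1\le k\le n$ in the Heisenberg group $\HH^n$. Uniform intrinsic differentiability is deduced from the derivatives along integral curves by one two-point estimate, with no preliminary H\"older regularity theorem. A defining function for the graph is obtained from one mollification formula, with no Whitney extension theorem. The same two arguments give the characterization by smooth approximation.
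\end{abstract}

\maketitle

\section{Introduction}

In the theory of rectifiability in the Heisenberg group $\HH^n$, started in \cite{FSSC}, the role of $C^1$ submanifolds of codimension $k\le n$ is played by $\HH$-regular surfaces. Locally, these are the noncritical level sets of $\R^k$-valued maps with continuous horizontal derivatives. Near each of its points such a surface is also an intrinsic graph $\{a\cdot\phi(a)\}$, where $\phi$ acts between two complementary subgroups. The function $\phi$ may be far from differentiable in the Euclidean sense, and one would like to recognize which functions occur.

For $k=1$ the answer is due to Ambrosio, Serra Cassano and Vittone \cite{ASCV} and to Bigolin and Serra Cassano \cite{BSC}; see also \cite[Theorem 4.95]{SC}. For general $k$, Arena and Serapioni \cite{AS} and Di Donato \cite{DD} showed that the functions in question are the uniformly intrinsic differentiable ones. Corni then described them through their derivatives along $2n-k$ vector fields $W^\phi_j$, whose coefficients depend on $\phi$. The main result of that paper is the following \cite[Theorems 1.4 and 5.7]{Corni}. The terms are defined in Sections 2 and 3.

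\begin{teo}\label{main}
Let $1\le k\le n$, let $\Omega\subset\R^{2n+1-k}$ be open, let $\phi:\Omega\to\R^k$ be any function and let $S$ be its intrinsic graph. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is uniformly intrinsic differentiable on $\Omega$;
\item[(ii)] $\phi$ is continuous, and there are continuous maps $\partial^{\phi_j}\phi:\Omega\to\R^k$, $j=1,\dots,2n-k$, such that $(\phi\circ\gamma)'(0)=\partial^{\phi_j}\phi(\gamma(0))$ for every integral curve $\gamma:(-\delta,\delta)\to\Omega$ of $W^\phi_j$;
\item[(iii)] $\phi$ is intrinsic differentiable on $\Omega$, with continuous intrinsic Jacobian matrix $J^\phi\phi$;
\item[(iv)] $S=\{p\in U: f(p)=0\}$ for an open set $U\subset\HH^n$ and a map $f\in C^1_\HH(U,\R^k)$ such that the matrix $[X_jf_i]_{i,j=1,\dots,k}$ is invertible at every point of $S$.
\end{itemize}
In this case $\partial^{\phi_j}\phi$ is the $j$-th column of $J^\phi\phi$. Moreover, $U$ and $f$ can be chosen so that the matrix in \textup{(iv)} is invertible on all of $U$ and $f$ is smooth on $U\setminus S$.
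\end{teo}

The wording of (iv) is discussed in Remark \ref{wording}. Our argument also yields the companion result \cite[Theorem 1.3]{Corni}.

\begin{teo}\label{approx}
A continuous function $\phi:\Omega\to\R^k$ is uniformly intrinsic differentiable on $\Omega$ if and only if there are a sequence $\phi_h\in C^1(\Omega,\R^k)$ and a continuous matrix-valued function $M$ such that $\phi_h\to\phi$ and $J^{\phi_h}\phi_h\to M$ locally uniformly on $\Omega$.
\end{teo}

The purpose of this paper is to simplify the proof of Theorem \ref{main}. Beyond calculus, we use only Peano's existence theorem, the contraction principle and the Euclidean implicit function theorem. Two implications carry the difficulty.

The first is (ii)$\Rightarrow$(i). In \cite{Corni} one begins by proving that $\phi$ is little $\frac12$-H\"older continuous in all variables (Propositions 4.9--4.11 there). This is then turned into (i) by means of exponential maps, an auxiliary symmetric graph distance and an absorption argument (Propositions 5.1, 5.2 and Theorem 5.3 there). Kozhevnikov \cite{Koz} and Antonelli, Di Donato, Don and Le Donne \cite{ADDL} carry out the second stage in all Carnot groups, with vertical little H\"older continuity as a hypothesis. In \cite{ADDL} that hypothesis is removed in step two when $k=1$.

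We replace both stages by Proposition \ref{twopoint}. Its two geometric moves are not new. Following the vector fields one after another, and comparing two neighbouring integral curves, both go back to \cite{ASCV}, and to \cite{BSC} when the curves are not unique. Lemma \ref{glaeser} is a variant of Glaeser's inequality \cite{Gl}, and essentially the same inequality is used for characteristics of balance laws in \cite[Section 3]{CMP}. The saving comes from the way the moves are combined. We first subtract from $\phi$ its expected differential, and then compare the two curves for a time proportional to the graph distance of the two given points. This gives the inequality defining (i) directly.

The second is (i)$\Rightarrow$(iv). It is quoted in \cite{Corni} from \cite{AS,DD}, where it rests on the Whitney extension theorem for $C^1_\HH$ functions \cite{FSSC}. We start instead from the obvious defining function $F(a\cdot x)=x-\phi(a)$, which need not be $C^1_\HH$. If $F_r$ is its mollification at scale $r$, we define $f$ off $S$ by the equation
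\[
f(p)=F_{|f(p)|}(p).
\]
This is a vector-valued version of Lieberman's regularized distance for Euclidean domains \cite{Lie}. It needs neither a covering nor a partition of unity, and to our knowledge it has not been used for this implication before. Defining functions that are smooth off the graph were built in another way by Vittone \cite{Vit} for intrinsic Lipschitz graphs. The two remaining implications are easy, and we include their usual proofs.

The paper is arranged as follows. Section 2 fixes the notation on $\HH^n$, and Section 3 describes intrinsic graphs in coordinates. Section 4 contains the construction of $f$ and the two-point estimate. In Section 5 we deduce Theorems \ref{main} and \ref{approx}.

\section{Basic definitions}

Put $m=2n-k$. We write the points of $\HH^n=\R^{2n+1}$ as $p=(x,z,t)$, with $x\in\R^k$, $t\in\R$ and
\[
z=(v,\eta,w)\in\R^{n-k}\times\R^k\times\R^{n-k}=\R^m .
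\]
The horizontal part of $p$ is $\bar p=(x,z)\in\R^{2n}$. The group law is
\[
p\cdot p'=\Big(\bar p+\bar p',\ t+t'+\tfrac12\big(\langle x,\eta'\rangle-\langle x',\eta\rangle+\langle v,w'\rangle-\langle v',w\rangle\big)\Big),
\]
and the dilations $\delta_r(p)=(r\bar p,r^2t)$ are automorphisms. The norm $\|p\|=\max\{|\bar p|,|t|^{1/2}\}$ satisfies $\|p\cdot q\|\le\|p\|+\|q\|$. We set $B(p,r)=\{q:\|p^{-1}\cdot q\|\le r\}$, while $B_e$ denotes a closed Euclidean ball. Coordinate vectors are called $e_j$, and matrices carry the operator norm.

The horizontal left-invariant fields $(Z_1,\dots,Z_{2n})=(X_1,\dots,X_n,Y_1,\dots,Y_n)$ are given by
\[
Z_jf(p)=\frac{d}{ds}\Big|_{s=0}f(p\cdot se_j).
\]
We write $J_\HH f=(\mathbf Xf\,|\,\mathbf Yf)$ for the matrix with columns $Z_jf$, where $\mathbf Xf$ consists of the first $k$ columns.

\begin{deff}
Let $U\subset\HH^n$ be open. A continuous map $f:U\to\R^k$ belongs to $C^1_\HH(U,\R^k)$ if $J_\HH f$ exists and is continuous on $U$.
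\end{deff}

It makes no difference whether the derivatives are taken pointwise or in the sense of distributions: in coordinates that straighten $Z_j$, this is the familiar statement about one continuous partial derivative of a continuous function.

\begin{lemma}\label{taylor}
If $f\in C^1_\HH(U,\R^k)$ and $p\in U$, then $f(p\cdot q)=f(p)+J_\HH f(p)\bar q+o(\|q\|)$ as $q\to0$.
\end{lemma}

\begin{proof}
Write $q$ as a product of $2n+4$ factors $se_j$ with $j\le 2n$ and $|s|\le C(n)\|q\|$. The first $2n$ produce $\bar q$, and the last four form a commutator that corrects the last coordinate. As we multiply $p$ by these factors in turn, each changes $f$ by $sZ_jf(p)+o(\|q\|)$, because $Z_jf$ is continuous. Now add the increments.
\end{proof}

\section{Intrinsic graphs in coordinates}

Consider the subgroups $\HH=\{(x,0,0)\}$ and $\MM=\{(0,z,\tau)\}$, identified with $\R^k$ and $\R^{m+1}$. We write $a=(z_a,\tau_a)$ for a point of $\MM$. Each $p=(x,z,t)$ factors uniquely as $p=\pi_\MM(p)\cdot x$, where $\pi_\MM(p)=(z,t+\frac12\langle x,\eta\rangle)\in\MM$. In particular,
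\begin{equation}\label{proj}
\|\pi_\MM(p)\|\le2\|p\|,\qquad \pi_\MM(p\cdot y)=\pi_\MM(p)\quad\text{for }y\in\HH .
\end{equation}

Let $\Omega\subset\MM$ be open and $\phi:\Omega\to\R^k$. The graph map is $\Phi(a)=a\cdot\phi(a)$, the intrinsic graph is $S=\Phi(\Omega)$, and the graph distance is $d_\phi(b,a)=\|\pi_\MM(\Phi(a)^{-1}\cdot\Phi(b))\|$. For $a=(v,\eta,w,\tau)\in\Omega$ put
\[
\theta(a)=\big(-\tfrac12w,\ \phi(a),\ \tfrac12v\big)\in\R^m .
\]
The group law gives
\begin{equation}\label{dist}
d_\phi(b,a)=\max\Big\{|z_b-z_a|,\ \big|\tau_b-\tau_a-\langle\theta(a),z_b-z_a\rangle\big|^{1/2}\Big\}.
\end{equation}
The vector fields in Theorem \ref{main} are
\[
W^\phi_j=\partial_{z_j}+\theta_j\,\partial_\tau,\qquad j=1,\dots,m .
\]
Thus $d\tau=\langle\theta,dz\rangle$ along all their integral curves, and $W^\phi_{n-k+i}=\partial_{\eta_i}+\phi_i\partial_\tau$ for $i=1,\dots,k$.

\begin{deff}
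The function $\phi$ is \emph{intrinsic differentiable} at $a_0\in\Omega$ if there is a $k\times m$ matrix $A$ such that
\begin{equation}\label{diff}
\phi(b)-\phi(a)-A(z_b-z_a)=o\big(d_\phi(b,a)\big)
\end{equation}
for $a=a_0$ and $b\to a_0$. It is \emph{uniformly intrinsic differentiable} at $a_0$ if \eqref{diff} holds as both $a$ and $b$ tend to $a_0$. In either case we set $J^\phi\phi(a_0)=A$. These properties hold on $\Omega$ if they hold at each of its points.
\end{deff}

These are the definitions of \cite[Section 3]{Corni}. The matrix $A$ is unique, as one sees by choosing $\tau_b$ so that the second term in \eqref{dist} vanishes. By \eqref{dist}, $d_\phi(b,a_0)$ is a continuous function of $b$ that vanishes at $a_0$. Hence intrinsic differentiability at $a_0$ implies continuity at $a_0$.

\section{Approximations}

\subsection{Building a defining function}

In this subsection $\phi$ is uniformly intrinsic differentiable on $\Omega$. On the open set $\Omega\cdot\HH$ define the continuous map
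\[
F(a\cdot x)=x-\phi(a).
\]
Its zero set is $S$, and $p=\Phi(\pi_\MM(p))\cdot F(p)$.

Fix an even function $\rho\in C^\infty_c(\{\|q\|<1\})$ with integral $1$. If $G$ is continuous near $B(p,r)$, put
\[
G_r(p)=\int G(p\cdot\delta_rq)\,\rho(q)\,dq=r^{-2n-2}\int G(q)\,\rho\big(\delta_{1/r}(p^{-1}\cdot q)\big)\,dq .
\]
This is a smooth function of $(p,r)$, and
\begin{equation}\label{moll}
|G_r(p)|+r\,|\partial_rG_r(p)|+r\,|J_\HH G_r(p)|\le C(\rho)\sup_{B(p,r)}|G| .
\end{equation}
For $(p,r)=(0,1)$ this follows by differentiating the second integral. The general case is that one applied to $q\mapsto G(p\cdot\delta_rq)$. Since $\rho$ is even, $P_r=P$ for all $r$ whenever $P(q)$ is an affine function of $\bar q$.

\begin{lemma}\label{limits}
Let $a_0\in\Omega$, $A=J^\phi\phi(a_0)$ and $D=(\mathbb I_k\,|-A)$. If $p\to\Phi(a_0)$ and $r\to0^+$ with $|F(p)|\le2r$, then
\begin{equation}\label{flat}
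\sup_{q\in B(p,r)}|F(q)-F(p)-D(\bar q-\bar p)|=o(r),
\end{equation}
and
\begin{equation}\label{lim}
F_r(p)=F(p)+o(r),\qquad \partial_rF_r(p)\to0,\qquad J_\HH F_r(p)\to D .
\end{equation}
\end{lemma}

\begin{proof}
Put $G(q)=F(q)-F(p)-D(\bar q-\bar p)$. If $q\in B(p,r)$, $a=\pi_\MM(p)$ and $b=\pi_\MM(q)$, then $-G(q)$ is the left-hand side of \eqref{diff}. Both $a$ and $b$ tend to $a_0$, and by \eqref{proj}
\[
d_\phi(b,a)=\|\pi_\MM(\Phi(a)^{-1}\cdot q)\|\le2\,\|F(p)\cdot p^{-1}\cdot q\|\le6r .
\]
This proves \eqref{flat}. Since $F-G$ is affine in $\bar q$, applying \eqref{moll} to $G$ gives \eqref{lim}.
\end{proof}

\begin{prop}\label{defining}
There are an open set $U\supset S$ and a map $f\in C^1_\HH(U,\R^k)$, smooth on $U\setminus S$, whose zero set is $S$ and which satisfies $(J_\HH f)\circ\Phi=(\mathbb I_k\,|-J^\phi\phi)$.
\end{prop}

\begin{proof}
Let $I_p=\big[\frac12|F(p)|,\,2|F(p)|\big]$. By \eqref{lim} and the continuity of $F$, each point of $S$ has an open neighbourhood in which, for $p\notin S$ and $r\in I_p$, we have $B(p,r)\subset\Omega\cdot\HH$ and
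\[
|F_r(p)-F(p)|<\tfrac12|F(p)|,\qquad|\partial_rF_r(p)|\le\tfrac12 .
\]
Let $U$ be the union of these neighbourhoods. For $p\in U\setminus S$, the map $r\mapsto|F_r(p)|$ is a smooth contraction of $I_p$ into its interior. Its unique fixed point $\lambda(p)$ is a smooth function of $p$, by the implicit function theorem. Define
\[
f(p)=F_{\lambda(p)}(p)\quad\text{on }U\setminus S,\qquad f=0\quad\text{on }S .
\]
On the open set $U\setminus S$ the map $f$ is smooth and $|f|=\lambda>0$. There we have, with $r=\lambda(p)$,
\[
Z_jf=Z_jF_r+(Z_j\lambda)\,\partial_rF_r .
\]
Hence $|Z_j\lambda|\le|Z_jf|\le|Z_jF_r|+\frac12|Z_j\lambda|$, that is, $|Z_j\lambda|\le2|Z_jF_r|$.

Let $p_0=\Phi(a_0)$ and let $D$ be as in Lemma \ref{limits}. By the last bound and \eqref{lim},
\[
f(p)=F(p)+o(|F(p)|)\quad\text{and}\quad J_\HH f(p)\to D\qquad\text{as }p\to p_0,\ p\notin S .
\]
The first relation also holds on $S$, where $f=F=0$, so $f$ is continuous at $p_0$. By \eqref{flat} with $p=p_0$ we have $F(p_0\cdot se_j)=sDe_j+o(s)$. The same is then true of $f$, and so $J_\HH f(p_0)=D$.

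Thus $J_\HH f$ exists on $U$, and at every point it is the limit of its values on the dense subset $U\setminus S$. It is therefore continuous.
\end{proof}

\subsection{Control along integral curves implies linear approximation}

We now assume only that $\phi$ is continuous.

\begin{lemma}\label{glaeser}
Let $g\in C^1([-T,T])$. If $g'$ is $N$-Lipschitz and vanishes wherever $g$ does, then
\[
|g'(0)|\le\frac{|g(0)|}{T}+NT .
\]
\end{lemma}

\begin{proof}
Otherwise $|g'|>|g(0)|/T$ on all of $[-T,T]$. Then $g(-T)$ and $g(T)$ have opposite signs, so $g$ has a zero, while $g'$ has none.
\end{proof}

\begin{prop}\label{twopoint}
Let $A$ be a $k\times m$ matrix, let $u(a)=\phi(a)-Az_a$ and let $0<\eps\le1$. Suppose that in a ball $B_e(a_0,2R)\subset\Omega$, for every $j$, we have $|W^\phi_j|\le K$ and $u\circ\gamma$ is $\eps^2$-Lipschitz for every integral curve $\gamma$ of $W_j^\phi$. Then
\begin{equation}\label{key}
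|\phi(b)-\phi(a)-A(z_b-z_a)|\le C\eps\,d_\phi(b,a)
\end{equation}
for all $a,b\in B_e(a_0,R)$ with $d_\phi(b,a)<\frac{\eps R}{(m+1)K}$. The constant $C$ depends only on $n$ and $|A|$.
\end{prop}

\begin{proof}
Assume $a\ne b$ and put $d=d_\phi(b,a)$, $T=d/\eps$ and $L=|A|+2$. The paths below start at $a$ or $b$ and follow integral curves for a total time of at most $md+T<R/K$. By Peano's theorem they exist and stay in $B_e(a_0,2R)$. They need not be unique, and any choice will do.

Starting from $a$, follow $W^\phi_1,\dots,W^\phi_m$ in turn, the $j$-th field for the signed time $(z_b-z_a)_j$. After a total time of at most $md$ we reach a point $c$ with $z_c=z_b$, and
\begin{equation}\label{first}
|u(c)-u(a)|\le m\eps^2d .
\end{equation}
Along this path $z$ has unit speed and $\phi=u+Az$, so $|\theta-\theta(a)|\le Lmd$. Therefore
\[
\big|\tau_c-\tau_a-\langle\theta(a),z_b-z_a\rangle\big|=\Big|\int\langle\theta-\theta(a),dz\rangle\Big|\le Lm^2d^2 .
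\]
Comparing with \eqref{dist}, we find $|\tau_b-\tau_c|\le(1+Lm^2)d^2$.

Fix $i\in\{1,\dots,k\}$. Let $\beta$ and $\gamma$ be integral curves of $\partial_{\eta_i}+\phi_i\partial_\tau$ on $[-T,T]$, with $\beta(0)=b$ and $\gamma(0)=c$. They have the same $z$-component at every time, so their vertical gap $g(s)=\tau_{\beta(s)}-\tau_{\gamma(s)}$ satisfies
\[
g'=\phi_i\circ\beta-\phi_i\circ\gamma=u_i\circ\beta-u_i\circ\gamma .
\]
Thus $g'$ is $2\eps^2$-Lipschitz. If $g(s)=0$, then $\beta(s)=\gamma(s)$ and so $g'(s)=0$. Lemma \ref{glaeser} gives
\[
|u_i(b)-u_i(c)|=|g'(0)|\le\frac{(1+Lm^2)d^2}{T}+2\eps^2T=(3+Lm^2)\,\eps d .
\]
Summing over $i$ and adding \eqref{first}, we obtain \eqref{key} with $C=m+k(3+Lm^2)$.
\end{proof}

\section{The equivalences}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (ii)$\Rightarrow$(i)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(ii).

\smallskip
(ii)$\Rightarrow$(i). Let $\omega$ be the matrix with columns $\partial^{\phi_j}\phi$. Fix $a_0\in\Omega$ and $0<\eps\le1$, and put $A=\omega(a_0)$ and $u=\phi-Az$. Choose a ball $B_e(a_0,2R)\subset\Omega$ on which $|\omega-A|\le\eps^2$. Along an integral curve $\gamma$ of $W^\phi_j$ in this ball, $(u\circ\gamma)'=(\omega\circ\gamma-A)e_j$, so $u\circ\gamma$ is $\eps^2$-Lipschitz. Since $d_\phi(b,a)\to0$ as $a,b\to a_0$, Proposition \ref{twopoint} gives \eqref{key} for all $a,b$ near $a_0$. As $C$ does not depend on $\eps$, this is \eqref{diff}, with $J^\phi\phi(a_0)=\omega(a_0)$.

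\smallskip
(i)$\Rightarrow$(iv). Take $f$ from Proposition \ref{defining}. Since $\mathbf Xf=\mathbb I_k$ on $S$, we may replace $U$ by its open subset where $\det\mathbf Xf\ne0$.

\smallskip
(iv)$\Rightarrow$(iii). The map $(b,x)\mapsto f(b\cdot x)$ is continuous, and so is its derivative in $x$, which is $\mathbf Xf(b\cdot x)$. Fix $a\in\Omega$. The Euclidean implicit function theorem with a continuous parameter, applied at $(a,\phi(a))$, gives a continuous $\psi$ near $a$ with $f(b\cdot\psi(b))=0$. Then $b\cdot\psi(b)\in S$, so $\psi=\phi$ near $a$. Hence $\phi$ is continuous.

Let $b\to a$, and put $y=\phi(b)-\phi(a)$, $d=d_\phi(b,a)$ and $q=\Phi(a)^{-1}\cdot\Phi(b)$. Then $q\to0$, $\bar q=(y,z_b-z_a)$ and $\|q\|=\|\pi_\MM(q)\cdot y\|\le d+|y|$. Since $f$ vanishes on $S$, Lemma \ref{taylor} gives
\[
\mathbf Xf(\Phi(a))\,y+\mathbf Yf(\Phi(a))(z_b-z_a)=o(d+|y|).
\]
As $\mathbf Xf(\Phi(a))$ is invertible and $|z_b-z_a|\le d$, we get $|y|=O(d)$, so the remainder is $o(d)$. Thus $\phi$ is intrinsic differentiable at $a$, and
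\begin{equation}\label{jac}
J^\phi\phi=-\big((\mathbf Xf)^{-1}\mathbf Yf\big)\circ\Phi
\end{equation}
is continuous.

\smallskip
(iii)$\Rightarrow$(ii). We argue as in \cite[Proposition 4.6]{Corni}. We already know that $\phi$ is continuous. Let $\gamma$ be an integral curve of $W_j^\phi$ with $\gamma(0)=a$, so that $z_{\gamma(s)}=z_a+se_j$. By \eqref{dist},
\[
d_\phi(\gamma(s),a)^2=\max\Big\{s^2,\ \Big|\int_0^s\big(\theta_j(\gamma(\sigma))-\theta_j(a)\big)\,d\sigma\Big|\Big\}.
\]
By \eqref{diff} there is $L\ge1$ with $|\theta(b)-\theta(a)|\le L\,d_\phi(b,a)$ for $b$ near $a$. For small $r>0$, the number $\mu=\max_{|s|\le r}d_\phi(\gamma(s),a)$ therefore satisfies $\mu^2\le\max\{r^2,Lr\mu\}$, whence $\mu\le Lr$. Now \eqref{diff} reads
\[
\phi(\gamma(s))=\phi(a)+s\,J^\phi\phi(a)e_j+o(s),
\]
so (ii) holds with $\partial^{\phi_j}\phi=(J^\phi\phi)e_j$.
\end{proof}

\begin{Remark}\label{wording}
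Condition (iv) is the one in \cite[Theorem 5.7]{Corni}. In \cite[Theorem 1.4]{Corni} it is phrased by asking that $\det[V_if_j]\ne0$ on all of $U$, for some independent commuting horizontal fields $V_1,\dots,V_k$. We have obtained this with $V_i=X_i$. For the converse, the $V_i$ must be understood to span the Lie algebra of $\HH$, and then the condition implies (iv). Without this understanding the converse fails. For $n=k=1$, the graph of $\phi(\eta,\tau)=\eta^{1/3}$ is the zero set of $f=\eta-x^3$ and $Y_1f=1$, but (ii) is false where $\eta=0$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{approx}]
A function $\psi$ of class $C^1$ satisfies (ii) by the chain rule, so the columns of $J^\psi\psi$ are the vectors $W^\psi_j\psi$.

Suppose that the sequence $\phi_h$ exists. Fix $a_0\in\Omega$ and $0<\eps\le1$, and put $A=M(a_0)$. Choose $R$ and $K$ so that $|M-A|<\eps^2$ and $|W^\phi_j|<K$ for all $j$ on $B_e(a_0,2R)\subset\Omega$. For large $h$, Proposition \ref{twopoint} applies to $\phi_h$ with these same $A,\eps,R,K$. Since $d_{\phi_h}(b,a)\to d_\phi(b,a)$, its conclusion passes to $\phi$. Hence $\phi$ is uniformly intrinsic differentiable at $a_0$.

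For the converse we use, as in \cite{ASCV,Corni}, the zero sets of a mollified defining function. Let $\Omega'\Subset\Omega$ be open. By \eqref{lim}, the continuity of $J^\phi\phi$ and compactness,
\[
F_r(a\cdot x)=x-\phi(a)+o(r),\qquad J_\HH F_r(a\cdot x)=(\mathbb I_k\,|-J^\phi\phi(a))+o(1)
\]
as $r\to0$, uniformly for $a\in\Omega'$ and $x\in B_e(\phi(a),r)$. For small $r$, the map $x\mapsto x-F_r(a\cdot x)$ is thus a contraction of $B_e(\phi(a),r)$ into its interior. Its fixed point $\psi_r(a)$ is smooth in $a$ by the implicit function theorem, and $|\psi_r-\phi|<r$. The graph of $\psi_r$ is the zero set of $F_r$ in the open set $\{p\in\Omega'\cdot\HH:|F(p)|<r\}$. So \eqref{jac} shows that $J^{\psi_r}\psi_r\to J^\phi\phi$ uniformly on $\Omega'$.

Finally, exhaust $\Omega$ by open sets $\Omega_1\Subset\Omega_2\Subset\cdots$. On $\Omega_{h+1}$ choose $\psi_r$ with both errors below $1/h$. Let $\phi_h$ be its product with a function in $C^\infty_c(\Omega_{h+1})$ that equals $1$ on $\Omega_h$. This sequence has the required properties, with $M=J^\phi\phi$.
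\end{proof}

\end{document}
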